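\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4,indentfirst}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\TT}{{\mathbb{T}}}

\begin{document}

\title{Stability of compact actions \\ and a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a locally free action of $\RR^n$ on a manifold of dimension
$n+1$, and a compact orbit surrounded by compact orbits.
Moreira and Saldanha determined when arbitrarily $C^k$-small
perturbations of the action can make this orbit noncompact.
We give a short, self-contained proof of their theorem.
It needs no rotation numbers, no ergodic theory
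and no estimates on divided differences.

The main observation is that the quotient of the displacements
of two commuting maps of an interval solves a Riccati equation,
whose coefficients are small when the maps are near the identity.
\end{abstract}

\section{Introduction}
\label{section:intro}

Let $H$ and $D$ be two copies of $\RR^n$,
with coordinates $y_1,\ldots,y_n$ and $x_1,\ldots,x_n$, respectively;
in both, $e_1,\ldots,e_n$ is the standard basis.
Set $\TT^n = H/\ZZ^n$ and $M = \TT^n \times (-\epsilon,\epsilon)$.
(Any other lattice in $H$ becomes $\ZZ^n$ after a linear change of
coordinates, which replaces the norms below by equivalent ones.)
We call the last coordinate $z$ of a point of $M$ its \textit{height},
and $\TT^n \times \{0\}$ the \textit{base torus}.
The fields $Y_i = \partial/\partial y_i$ are \textit{horizontal}
and $Z = \partial/\partial z$ is \textit{vertical}.

A smooth path of invertible matrices $A(z) = (a_{ij}(z)): D \to H$,
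$|z| < \epsilon$, determines commuting vector fields
\[ X_j = \sum_{1 \le i \le n} a_{ij}(z)\, Y_i, \qquad 1 \le j \le n. \]
They generate a locally free action $\theta$ of $D$ on $M$
whose orbits are the tori of constant height.
In the terminology of \cite{MS},
$\theta$ is a \textit{homogeneous horizontal} action.
Such actions are essentially the local model for codimension one
actions of $\RR^n$ with compact orbits
(see Proposition~1.0 in \cite{stable}).

A \textit{$\delta$-$C^k$-perturbation} of $\theta$ is a family
$\tilde\theta = (\tilde X_1,\ldots,\tilde X_n)$
of pairwise commuting vector fields on $M$ such that
$\|\tilde X_j - X_j\|_{C^k} < \delta$ for every $j$.
Its \textit{orbits} are those of the local action of $D$ it generates.
It is \textit{homogeneous} if the components of the $\tilde X_j$
in the frame $Y_1,\ldots,Y_n,Z$ depend on $z$ alone.

Our purpose is to give a simple proof of the following result.

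\begin{theo}[Moreira and Saldanha \cite{MS}]
\label{theo:ck}
Let $k \ge 1$ and let $\theta$ be the homogeneous horizontal action
defined by $A$. These three conditions are equivalent:
\begin{enumerate}
\item The derivatives $A'(0), A''(0), \ldots, A^{(k)}(0)$
all vanish on a common subspace $D' \subset D$ of codimension $1$.
\item For every $\delta > 0$, some $\delta$-$C^k$-perturbation of $\theta$
has a noncompact orbit which meets the base torus.
\item For every $\delta \in (0,\epsilon/2)$,
some homogeneous $\delta$-$C^k$-perturbation of $\theta$
agrees with $\theta$ at all heights $|z| \ge \delta$
and has no compact orbit meeting the base torus.
\end{enumerate}
\end{theo}

In \cite{MS} perturbations are either smooth or of class $C^{k+1}$.
Both versions are covered here:
the perturbations we construct for condition~3 are smooth,
and those in condition~2 need only be of class $C^k$.

\begin{remark}
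\label{remark:b}
As in \cite{MS}, it is convenient to use $B(z) = A(z)^{-1}: H \to D$.
Suppose that $B'(0),\ldots,B^{(k)}(0)$ vanish on a subspace
$H' \subset H$ of codimension~$1$.
For $\xi \in H'$ we then have $B(z)\xi = B(0)\xi + O(|z|^{k+1})$.
Applying $A(z)$ gives $A(z)B(0)\xi = \xi + O(|z|^{k+1})$.
Hence condition~1 holds, with $D' = B(0)H'$.
\end{remark}

\begin{example}
Let $n = 2$, $m \ge 2$ and $A(z) = \operatorname{diag}(e^z,e^{z^m})$.
The kernel of $A'(0)$ is $\RR e_2$, so condition~1 holds exactly when $k < m$.
Thus arbitrarily $C^{m-1}$-small perturbations can have noncompact orbits
through the base torus, while sufficiently $C^m$-small ones cannot.
\end{example}

The case $k = 1$ of Theorem~\ref{theo:ck} goes back to Saldanha \cite{stable}.
For every $k$, the difficulty lies in the implication $2 \to 1$.
The argument in \cite{MS}, which builds on \cite{stable},
attaches a hyperplane of $H$ to a noncompact orbit by means of rotation
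numbers, and separates a rational and an irrational case.
It then constructs auxiliary tori, using Denjoy's theorem,
and compares averages over these tori, using Birkhoff's theorem.
Derivatives of $B$ are finally recovered from the averages
through a long estimate on divided differences.

None of these steps is needed below.
We go once around each generator of the torus,
recording the change in height and the element of $D$ which produces it.
This yields $n$ commuting maps, and the theorem follows
by applying the next statement to pairs of them.
Throughout, convergence \textit{in $C^m$} means uniform convergence
on compact sets of all derivatives of order at most $m$.

\begin{prop}
\label{prop:key}
Let $k \ge 1$ and let $J$ be an open interval containing $0$.
For each $\ell \ge 1$, let $u_\ell, v_\ell: J \to \RR$ and
$S_\ell, T_\ell: J \to D$ be of class $C^k$, and assume that the maps
\[ F_\ell(z,x) = (z + u_\ell(z),\, x + S_\ell(z)), \qquad
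   G_\ell(z,x) = (z + v_\ell(z),\, x + T_\ell(z)) \]
satisfy $F_\ell \circ G_\ell = G_\ell \circ F_\ell$ for $z$ near $0$.
Suppose that $u_\ell(0) \ne 0$ and that, as $\ell \to \infty$,
\[ u_\ell \to 0, \quad v_\ell \to 0, \quad
   S_\ell \to S, \quad T_\ell \to T \quad \textrm{in } C^k,
   \qquad \frac{v_\ell(0)}{u_\ell(0)} \to \rho \in \RR. \]
Then $T^{(j)}(0) = \rho\, S^{(j)}(0)$ for $1 \le j \le k$.
\end{prop}

Section~\ref{section:riccati} derives the Riccati equation
and deduces Proposition~\ref{prop:key} from it.
In Section~\ref{section:proofck} we dispose of the easy implications
in Theorem~\ref{theo:ck}, construct the commuting maps and prove $2 \to 1$.

Several ingredients come from earlier work.
The perturbation used for $1 \to 3$ is that of \cite{MS},
and the fields $\tilde Y_i$ and their holonomy maps
are taken from \cite{stable,MS}.
Dividing small displacements by the largest one and passing to a limit
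is the device behind Thurston's stability theorem \cite{Thurston}.
First order comparisons of displacements of commuting maps near the identity
are used by Bonatti \cite{Bonatti}.
Taylor estimates on displacements are also standard in the
Szekeres--Kopell theory of commuting interval maps (see \cite{Eynard}).
What we add is the Riccati equation of Lemma~\ref{lemma:riccati}
and its use to reach derivatives of every order.
The only results we assume are two textbook facts on flows,
stated in Remark~\ref{remark:ode}.

\section{A Riccati equation}
\label{section:riccati}

In this section we keep the notation and hypotheses of
Proposition~\ref{prop:key}.
The index $\ell$ is usually omitted from $u$ and $v$.
The two components of the relation
$G_\ell \circ F_\ell = F_\ell \circ G_\ell$ read
\begin{align}
v(z+u(z)) - v(z) &= u(z+v(z)) - u(z),
\label{eq:first} \\
T_\ell(z+u(z)) - T_\ell(z) &= S_\ell(z+v(z)) - S_\ell(z).
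\label{eq:second}
\end{align}
Since $u(0) \ne 0$, the quotient $r_\ell = v/u$
is of class $C^k$ in a neighborhood of $0$.
This neighborhood may shrink as $\ell$ grows.
That causes no trouble, because we only take limits of derivatives at $z = 0$.

We shall expand \eqref{eq:first} to second order and \eqref{eq:second}
to first order. The remainders are handled by the chain rule, as follows.

\begin{remark}
\label{remark:chain}
Suppose that $h_\ell \to h$ and $c_\ell \to 0$ in $C^m$ on $J$,
and let $0 \le j \le m$. Then
\[ \frac{d^j}{dz^j}\Big|_{z=0} h_\ell(z + t c_\ell(z))
   \longrightarrow h^{(j)}(0), \qquad
   \textrm{uniformly in } t \in [0,1]. \]
This is clear for $j = 0$.
For $j \ge 1$ the left hand side is
$h_\ell^{(j)}(t c_\ell(0))\,(1 + t c_\ell'(0))^j$
plus a fixed number of other terms.
Each of these is a product of bounded factors, at least one of which is
$c_\ell^{(i)}(0)$ with $2 \le i \le j$, and so it tends to $0$.
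By uniformity, the convergence persists after integration in $t$.
\end{remark}

\begin{lemma}
\label{lemma:riccati}
Assume $k \ge 2$. Near $0$, the function $r_\ell$ satisfies
\begin{equation}
\label{eq:riccati}
r_\ell' = \alpha_\ell\, r_\ell^2 - \beta_\ell,
\end{equation}
where $\alpha_\ell$ and $\beta_\ell$ are the functions of class $C^{k-2}$
given by
\[ \alpha_\ell(z) = \int_0^1 (1-t)\, u''(z + t v(z))\, dt, \qquad
   \beta_\ell(z) = \int_0^1 (1-t)\, v''(z + t u(z))\, dt. \]
Consequently, $r_\ell^{(j)}(0) \to 0$ for $1 \le j \le k-1$.
\end{lemma}

\begin{proof}
By Taylor's formula with integral remainder,
Equation~\eqref{eq:first} is the same as
\[ u v' + u^2 \beta_\ell = v u' + v^2 \alpha_\ell. \]
Since $r_\ell' = (uv' - vu')/u^2$, division by $u^2$ gives \eqref{eq:riccati}.

By Remark~\ref{remark:chain}, the derivatives of $\alpha_\ell$ and
$\beta_\ell$ at $0$ of orders $0,\ldots,k-2$ tend to zero.
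For $1 \le j \le k-1$, differentiate \eqref{eq:riccati} $j-1$ times:
\[ r_\ell^{(j)}(0) = \sum_{0 \le i \le j-1} \binom{j-1}{i}\,
   \alpha_\ell^{(i)}(0)\, (r_\ell^2)^{(j-1-i)}(0)
   \;-\; \beta_\ell^{(j-1)}(0). \]
If $r_\ell(0), \ldots, r_\ell^{(j-1)}(0)$ are bounded in $\ell$,
the right hand side tends to $0$.
As $r_\ell(0) \to \rho$, the last claim follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Define functions of class $C^{k-1}$ near $0$ by
\[ P_\ell(z) = \int_0^1 T_\ell'(z + t u(z))\, dt, \qquad
   Q_\ell(z) = \int_0^1 S_\ell'(z + t v(z))\, dt. \]
Equation~\eqref{eq:second} says that $u P_\ell = v Q_\ell$,
that is, $P_\ell = r_\ell Q_\ell$.
For $1 \le j \le k$, differentiate this identity $j-1$ times:
\[ P_\ell^{(j-1)}(0) = r_\ell(0)\, Q_\ell^{(j-1)}(0) +
   \sum_{1 \le i \le j-1} \binom{j-1}{i}\,
   r_\ell^{(i)}(0)\, Q_\ell^{(j-1-i)}(0). \]
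By Remark~\ref{remark:chain} we have
$P_\ell^{(i)}(0) \to T^{(i+1)}(0)$ and $Q_\ell^{(i)}(0) \to S^{(i+1)}(0)$
for $0 \le i \le k-1$.
The sum is empty if $j = 1$,
and otherwise it tends to $0$ by Lemma~\ref{lemma:riccati}.
In the limit, $T^{(j)}(0) = \rho\, S^{(j)}(0)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:ck}}
\label{section:proofck}

We begin with the construction of perturbations, which follows \cite{MS}.
Vectors of $H$ are identified with horizontal vectors,
so that $X_j = A(z)e_j$.

\begin{prop}
\label{prop:1to3}
Condition 1 implies condition 3.
\end{prop}

\begin{proof}
Let $\Pi$ be a linear projection of $D$ onto $D'$
and set $R(z) = (A(z) - A(0))\Pi$.
By condition~1, $R^{(j)}(z) = O(|z|^{k+1-j})$ for $0 \le j \le k$.
Fix a smooth function $\chi$, equal to $1$ on $[-1,1]$
and supported in $(-2,2)$. For $0 < \eta < \delta/2$ put
\[ \hat A(z) = A(z) - \chi(z/\eta)\, R(z). \]
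Leibniz's rule gives $\|\hat A - A\|_{C^k} = O(\eta)$.
Also, $\hat A(z) = A(z)$ for $|z| \ge \delta$,
and $\hat A(z) w = A(0) w$ for $w \in D'$ and $|z| \le \eta$.

Take a linear form $\lambda$ on $D$ with kernel $D'$
and a smooth function $\psi$ which is positive on $(-\eta,\eta)$
and zero elsewhere. Define
\[ \tilde X_j = \hat A(z) e_j + \lambda(e_j)\, \psi(z)\, Z. \]
These fields are homogeneous and equal $X_j$ for $|z| \ge \delta$.
Choosing first $\eta$ small and then $\|\psi\|_{C^k}$ small,
we have $\|\tilde X_j - X_j\|_{C^k} < \delta$.
The fields commute, since
\[ [\tilde X_i, \tilde X_j] =
   \psi(z)\, \hat A'(z) \big( \lambda(e_i) e_j - \lambda(e_j) e_i \big), \]
the vector in parentheses lies in $D'$,
and $\hat A'(z)$ vanishes on $D'$ wherever $\psi(z) \ne 0$.

Along $\tilde X_j$ the height obeys $\dot z = \lambda(e_j)\psi(z)$,
and some $\lambda(e_j)$ is nonzero.
The set of heights on any orbit meeting the base torus
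is therefore the open interval $(-\eta,\eta)$.
Such an orbit is not compact.
\end{proof}

We turn to the implication $2 \to 1$.

\begin{remark}
\label{remark:ode}
We use two standard facts about flows.

(i) If two $C^1$ vector fields have zero bracket, their flows $\phi$, $\bar\phi$
satisfy $\phi^s(\bar\phi^t(q)) = \bar\phi^t(\phi^s(q))$
on any rectangle of times $(s,t)$ around $(0,0)$
on which both sides are defined.

(ii) If $C^k$ vector fields converge in $C^k$ to a smooth complete field,
then their time one maps are eventually defined on any given compact set,
are of class $C^k$, and converge in $C^k$ to the time one map of the limit.
This is continuous dependence of solutions on the equation,
applied to the system formed by the equation and its variational
equations up to order $k$ (see \cite{Hartman}, Chapters II and V).
\end{remark}

Let $p_\bullet = (0,0) \in M$ and $J = (-\epsilon/4,\epsilon/4)$.
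The next lemma produces the commuting maps.
In it, $z + u_{\ell,i}(z)$ is the height reached by the orbit of $(0,z)$
after one turn in the direction $e_i$,
and $T_{\ell,i}(z) \in D$ is the time which that turn takes.

\begin{lemma}
\label{lemma:return}
For each $\ell \ge 1$, let $\tilde\theta_\ell$ be a
$(1/\ell)$-$C^k$-perturbation of $\theta$.
For large $\ell$ there are maps of class $C^k$
\[ F_{\ell,i}(z,x) = (z + u_{\ell,i}(z),\, x + T_{\ell,i}(z)), \qquad
   (z,x) \in J \times D, \quad 1 \le i \le n, \]
with the following properties.
\begin{enumerate}
\item[(a)] $u_{\ell,i} \to 0$ and $T_{\ell,i} \to B(\cdot)\, e_i$ in $C^k$.
\item[(b)] The maps $F_{\ell,1},\ldots,F_{\ell,n}$ commute for $z$ near $0$.
\item[(c)] If $u_{\ell,i}(0) = 0$ for all $i$,
then the $\tilde\theta_\ell$-orbit of $p_\bullet$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $N = \TT^n \times (-\epsilon/2,\epsilon/2)$ and omit the index $\ell$.
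Let $\tilde A(p)$ be the matrix whose $j$-th column
is the horizontal part of $\tilde X_j(p)$.
For large $\ell$ it is invertible on the closure of $N$,
and its inverse $(\tilde b_{ji})$ tends to $B$ in $C^k$ there. Thus
\[ \tilde Y_i = \sum_{1 \le j \le n} \tilde b_{ji} \tilde X_j = Y_i + c_i Z, \]
where the functions $c_i$ tend to $0$ in $C^k$ on the closure of $N$.
To keep track of time, consider on $N \times D$ the fields
\[ V_j = \tilde X_j + \frac{\partial}{\partial x_j}, \qquad
   W_i = \sum_{1 \le j \le n} \tilde b_{ji} V_j
       = Y_i + c_i Z +
         \sum_{1 \le j \le n} \tilde b_{ji} \frac{\partial}{\partial x_j}. \]
The $V_j$ commute, so at each point $[W_i,W_m]$
is a linear combination of the $V_j$.
Its components along $Y_1,\ldots,Y_n$ vanish,
because those of $W_i$ and $W_m$ are constant.
Since $\tilde A$ is invertible, it follows that $[W_i,W_m] = 0$.
Projecting to $N$, we also get $[\tilde Y_i,\tilde Y_m] = 0$.

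The vertical speeds $c_i$ tend uniformly to $0$
and the $\tilde b_{ji}$ are bounded.
So, for large $\ell$, one can start at any height in $J$
and follow the fields $\pm W_i$, in any order, for a total time $4n$.
By Remark~\ref{remark:ode}(i), the flows commute in this range.

The time one map of $W_i$ preserves the coordinate in $\TT^n$.
It commutes with translations of $D$,
since the coefficients of $W_i$ do not depend on $x$.
Its restriction to $\{0\} \times J \times D$ therefore has the stated form,
and we take it as $F_{\ell,i}$. Property (b) follows.
The fields $W_i$ converge in $C^k$ to a smooth field with flow
\[ (y,z,x) \mapsto (y + t e_i,\, z,\, x + t B(z) e_i), \]
so Remark~\ref{remark:ode}(ii) gives (a).

For (c), let $\phi_i^t$ be the flow of $\tilde Y_i$.
The hypothesis means that $\phi_i^1(p_\bullet) = p_\bullet$ for all $i$. Put
\[ \sigma(t) = \phi_1^{t_1} \circ \cdots \circ \phi_n^{t_n}(p_\bullet),
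   \qquad t \in (-2,2)^n. \]
As the flows commute,
$\partial\sigma/\partial t_i = \tilde Y_i \circ \sigma$,
and $\sigma(t + e_i) = \sigma(t)$ whenever both sides are defined.
The coordinate of $\sigma(t)$ in $\TT^n$ is $t$ modulo $\ZZ^n$.
Hence the image of $\sigma$ is the graph of a $C^1$ function on $\TT^n$.
This graph is compact and connected, and its tangent spaces are spanned
by the $\tilde Y_i$, or equivalently by the $\tilde X_j$.
It is therefore the orbit of $p_\bullet$.
\end{proof}

\begin{prop}
\label{prop:2to1}
Condition 2 implies condition 1.
\end{prop}

\begin{proof}
For each $\ell$, choose a $(1/\ell)$-$C^k$-perturbation $\tilde\theta_\ell$
with a noncompact orbit meeting the base torus.
Translations of $\TT^n$ preserve both $\theta$ and the $C^k$ norm,
so we may assume that this orbit contains $p_\bullet$.

Apply Lemma~\ref{lemma:return}.
By (c), the numbers $u_{\ell,1}(0),\ldots,u_{\ell,n}(0)$ are not all zero.
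After passing to a subsequence, the largest absolute value among them
is attained at an index $m$ independent of $\ell$, and the limits
\[ \rho_i = \lim_{\ell \to \infty} \frac{u_{\ell,i}(0)}{u_{\ell,m}(0)}
   \in [-1,1] \]
exist. By (a) and (b), Proposition~\ref{prop:key} applies to
$F_\ell = F_{\ell,m}$ and $G_\ell = F_{\ell,i}$,
with $S(z) = B(z)e_m$ and $T(z) = B(z)e_i$. It gives
\[ B^{(j)}(0)\,(e_i - \rho_i e_m) = 0, \qquad 1 \le j \le k, \quad i \ne m. \]
The $n-1$ vectors $e_i - \rho_i e_m$, $i \ne m$, are linearly independent,
so they span a subspace $H' \subset H$ of codimension $1$.
Condition~1 now follows from Remark~\ref{remark:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ck}]
Propositions~\ref{prop:1to3} and \ref{prop:2to1} give $1 \to 3$ and $2 \to 1$.
A perturbation as in condition~3 also serves for condition~2,
which gives $3 \to 2$ and closes the cycle.
\end{proof}

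\end{document}
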